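\documentclass[draftcls,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,times}

\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\capCM}{{\rm C}_{\Xcal}}
\newcommand{\capBICM}{{\rm C}_{\Xcal,\gamma}}
\newcommand{\snr}{{\rm SNR}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Bit-Interleaved Coded Modulation Beyond the Wideband Regime: A Sharp Bound on the Power Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bit-interleaved coded modulation (BICM) with binary reflected Gray mapping is compared with coded modulation at arbitrary signal-to-noise ratio (SNR). For $M$-PAM and $M^2$-QAM, the power loss of BICM is known to tend to the factor $4(M^2-1)/(3M^2)$ as the SNR vanishes. This limit is shown to be the worst case. At every SNR, for every $M=2^m$, and under any fading known to the receiver, BICM with this much extra power achieves at least the coded modulation capacity. The loss is therefore always below 1.25~dB, and the factor is optimal for each $M$. The zero-rate energy per bit is also shown to be the minimum over all rates.
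\end{abstract}

\section{Introduction and Motivation}

In bit-interleaved coded modulation (BICM), due to Zehavi \cite{zehavi} and to Caire, Taricco and Biglieri \cite{caire}, the receiver treats the label bits of each symbol separately. The resulting achievable rate, known as the BICM capacity, is at most the coded modulation capacity. Numerical curves show that the two are close under Gray mapping, although they move apart as the constellation grows.

Martinez, Guill\'en i F\`abregas, Caire and Willems \cite{mgcw} quantified the loss in the wideband regime. Their Theorem~3 states that, for $M$-PAM and $M^2$-QAM with binary reflected Gray mapping, the slope of the BICM capacity at zero signal-to-noise ratio (SNR) is
\begin{equation}\label{eq:c1}
c_1=\frac{3M^2}{4(M^2-1)},
\end{equation}
against a slope of $1$ for coded modulation. The loss at zero rate is thus below 1.25~dB. Later work on this regime identified the labelings and constellations that have no first-order loss \cite{stier,agrell11,agrell13}. At the other extreme, Alvarado, Br\"annstr\"om, Agrell and Koch \cite{abak} proved that Gray codes are optimal as the SNR tends to infinity for a fixed one-dimensional constellation. Between the two limits, where coded systems operate, the loss has been evaluated numerically for particular constellations; see for instance \cite{caire,bocherer,studer}. We know of no earlier proof that the power loss stays bounded uniformly in both the SNR and $M$.

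In this paper we show that the wideband loss bounds the loss at every SNR. Writing $\capCM$ and $\capBICM$ for the coded modulation and BICM capacities, we prove that
\begin{equation}\label{eq:main}
\capCM(c_1\snr)\;\le\;\capBICM(\snr)\;\le\;c_1\snr\qquad\text{for all }\snr>0 .
\end{equation}
The constant $c_1$ is optimal on both sides, and Theorem~3 of \cite{mgcw} is the limit $\snr\to0$ of \eqref{eq:main}. The proof is analytic except for finitely many numerical values of one-dimensional Gaussian integrals. These are listed in the paper, and explicit bounds on second derivatives cover the intervals between them.

The model and notation are set out in Section~\ref{sec:model}. Section~\ref{sec:loss} states the two theorems and the estimates behind them. Section~\ref{sec:penalty} translates the theorems into power and rate penalties, and Section~\ref{sec:concl} concludes. The Appendices contain the proofs.

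\section{Model and Assumptions}\label{sec:model}

As in \cite{mgcw}, the channel output is $Y=H\sqrt{\snr}\,X+Z$, with circularly symmetric Gaussian noise of unit variance. The fading coefficient $H$ is known to the receiver and has an arbitrary law with $\E|H|^2=1$. The input is equiprobable on a unit-energy $M$-PAM or $M^2$-QAM set $\Xcal$, where $M=2^m$. The mapping $\gamma$ is the binary reflected Gray code on each axis, with label bits $B_j$. In nats,
\[
\capCM(\snr)=I(X;Y|H),\qquad \capBICM(\snr)=\sum_j I(B_j;Y|H).
\]

Given $H$, removing its phase leaves one real channel with SNR $s=2|H|^2\snr$ for PAM, and two independent real channels with $s=|H|^2\snr$ for QAM. The proofs therefore deal only with the real channel
\[
Y=X+Z,\qquad Z\sim\mathcal N(0,1),\qquad X\in\{\pm d/2,\pm 3d/2,\dots,\pm(M-1)d/2\}.
\]
We call $A=Md$ the width of the constellation. Then $s=(A^2-d^2)/12$ and $c_1s=A^2/16$. We put
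\[
R=\sum_{j=1}^m I(B_j;Y),\qquad T=I\bigl(X;\sqrt{c_1}\,X+Z\bigr),
\]
so that \eqref{eq:main} follows by averaging $T\le R\le c_1s/2$ over $H$.

With values $\pm1$, the Gray bits are
\begin{equation}\label{eq:bits}
B_j=\sgn\cos\frac{\pi(X+A/2)}{L_j},\qquad L_j=2^{1-j}A .
\end{equation}
We call $L_j$ the run length. A bit of run length $L$ changes sign $n=A/L$ times in $[-A/2,A/2]$. It has $n-1$ inner runs of length $L$ and two outer runs of length $L/2$. The shortest run length is $L_m=2d$.

Formula \eqref{eq:bits} also defines bits, for all $j\ge1$, when $X$ is uniform on the interval $[-A/2,A/2]$. For this continuous input, let $G(A)=I(X;Y)$, and let $I_A(L)$ be the mutual information between $Y$ and the bit of run length $L$. Adding independent uniform noise on $[-d/2,d/2]$ turns the PAM input into the continuous one and preserves $B_1,\dots,B_m$. By data processing,
\begin{equation}\label{eq:dp}
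I(B_j;Y)\ge I_A(L_j),\qquad j=1,\dots,m .
\end{equation}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\eta(x)=-x\log x$. For a unit-variance input at SNR $z$, it is known \cite{gsv,gwsv} that
\begin{equation}\label{eq:immse}
\frac{dI}{dz}=\frac12\mmse(z),\qquad \mmse(z)\le\frac1{1+z},\qquad \mmse'(z)=-\E\bigl[\Var(X|Y)^2\bigr].
\end{equation}
For a binary input, $\Var(X|Y)\le1$ and $\mmse(z)=e^{-z/2}\E\sech(\sqrt z Z)$. With Jensen's inequality, this gives
\begin{equation}\label{eq:bpsk}
0\le-\mmse'(z)\le\mmse(z),\qquad \mmse(z)\ge e^{-z}.
\end{equation}
The equivocation of the equiprobable input $\pm x$ is $J(x)=\E\log(1+e^{-2x(x+Z)})$. Since $J'(x)=-x\mmse(x^2)$, we have $-\frac12\le J'\le0$ and $J''\ge-1$ for $x\ge0$.

\section{Power Loss at Arbitrary SNR}\label{sec:loss}

\begin{theorem}\label{thm:lower}
For $M$-PAM and $M^2$-QAM with binary reflected Gray mapping, for every $M=2^m$ and every fading law,
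\[
\capBICM(\snr)\ge\capCM(c_1\snr)\qquad\text{for all }\snr>0 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
Under the same assumptions, $\capBICM(\snr)\le c_1\snr$ for all $\snr>0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

Since $\capCM(\snr)/\snr\to1$ as $\snr\to0$, each theorem shows that the constant in the other is optimal. The rest of this section gives the estimates used for Theorem~\ref{thm:lower}. They have to be accurate, because a numerical evaluation (not used below) puts the loss of large constellations near 1.1~dB over a wide range of rates.

\subsection{Coded Modulation}

We first compare PAM with a continuous input of the same power.

\begin{proposition}\label{prop:pam}
If $X$ is an equiprobable PAM input with $M\ge4$ points and variance $\ell^2/12$, then $I(X;X+Z)\le G(\ell)$.
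\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:cm}.
\end{IEEEproof}

To describe $G$, define
\[
\kappa=\int\eta(\Phi(y))\,dy=0.903197\ldots,\qquad
w(\ell)=2\kappa-\int\eta\bigl(\Phi(y)-\Phi(y-\ell)\bigr)\,dy ,
\]
so that $G(\ell)=\log\ell-\frac12\log(2\pi e)+(2\kappa-w(\ell))/\ell$.

\begin{proposition}\label{prop:w}
The function $w$ is positive and decreasing, and $e^{-\ell^2/4}\le\ell\,w''(\ell)\le e^{-5\ell^2/24}$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:cm}.
\end{IEEEproof}

With $\rho=\frac12\log(8\pi e/3)=1.56278$ to five decimals, Proposition~\ref{prop:pam} gives, for $M\ge4$,
\begin{equation}\label{eq:T}
T\le G\bigl(\tfrac{\sqrt3}{2}A\bigr)=\log A-\rho+\frac{2}{\sqrt3A}\Bigl(2\kappa-w\bigl(\tfrac{\sqrt3}2A\bigr)\Bigr).
\end{equation}

\subsection{Bit-Interleaved Coded Modulation}

We use two lower bounds on $I_A$. The first is accurate for long runs. It charges $2\kappa$ for each sign change and then corrects for the finite length of the runs and for the overlap of neighbouring runs of equal sign. Let $K(L)=\int_{L/2}^LJ(x)\,dx$.

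\begin{proposition}\label{prop:long}
For a bit of run length $L=A/n$,
\[
A\,I_A(L)\ge A\log2-2\kappa n+(n-1)\bigl(w(L)+2K(L)\bigr)+2w(L/2)-w(A).
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:long}.
\end{IEEEproof}

The second bound is accurate for short runs. With $u=\pi^2/\lambda^2$, define
\begin{align*}
\xi&=\frac4{\pi^2}e^{-u}, & f(\lambda)&=\xi+\frac{\xi^2}3,\\
\Theta(\lambda)&=\frac{\lambda^2}8-\frac4\pi\Bigl(1+\frac1u\Bigr)e^{-u}, & g(\lambda)&=\frac{3\sqrt\pi}5\,\Theta(\lambda)^2 .
\end{align*}
Note that $\Theta>0$ for $\lambda\le\pi$, since then $(1+u)e^{-u}\le2/e<\pi^3/32$.

\begin{proposition}\label{prop:short}
Let $A\ge5/2$. For a bit of run length $\lambda\le\min\{5/2,A/2\}$,
\[
A\,I_A(\lambda)\ge A f(\lambda)+g(\lambda).
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:short}.
\end{IEEEproof}

Here $f$ accounts for the periodic pattern of the bit, and $g$ for the extra information available near the two ends of the constellation. After summing over the bits, the bounds are affine in the number of sign changes. This reduces all large constellations to two inequalities in one variable.

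\section{Power and Rate Penalties}\label{sec:penalty}

For a rate $0<r<\log|\Xcal|$, let $\snr_{\rm CM}(r)$ and $\snr_{\rm BICM}(r)$ be the least SNR at which the respective capacity reaches $r$. The first two corollaries are immediate from \eqref{eq:main}.

\begin{corollary}
For every $M$ and every fading law,
\[
\sup_r\frac{\snr_{\rm BICM}(r)}{\snr_{\rm CM}(r)}=\frac{4(M^2-1)}{3M^2},
\]
and the supremum is approached as $r\to0$.
\end{corollary}

The worst-case loss is thus 0.97~dB for 16-QAM, 1.18~dB for 64-QAM and 1.23~dB for 256-QAM. Its supremum over $M$ is $10\log_{10}(4/3)\simeq1.249$~dB. Applied to each axis, Theorem~\ref{thm:lower} also gives the factor $4/3$ for rectangular QAM.

\begin{corollary}
The infimum over all $\snr>0$ of $E_{\rm b}/N_0=\snr\log2/\capBICM(\snr)$ equals $\frac{4(M^2-1)}{3M^2}\log2$.
\end{corollary}

This value was obtained in \cite{mgcw} as the limit at zero rate. As noted there, for a general mapping that limit need not be the minimum. The corollary concerns the BICM capacity, and larger rates can be achievable with bit-wise decoding \cite{mpag}.

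\begin{corollary}\label{cor:rate}
At every SNR, $\capCM-\capBICM\le\frac12\log(1/c_1)$ nats per real dimension. This is less than $0.21$ bit.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:lower} and \eqref{eq:immse}, the difference on each real channel is at most $\frac12\int_{c_1s}^s dz/(1+z)$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

We have determined the largest power loss of BICM with binary reflected Gray mapping, over all rates, for every PAM and square QAM constellation. It equals the wideband loss found in \cite{mgcw}, whatever the fading. A fixed margin of 1.25~dB therefore always suffices to replace coded modulation by BICM. We have also shown that the zero-rate energy per bit is the global minimum. The rate penalty in Corollary~\ref{cor:rate} is uniform in $M$ and SNR, but we do not claim that its constant is optimal.

\appendices

\section{Proofs of Propositions \ref{prop:pam} and \ref{prop:w}}\label{app:cm}

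\subsection{Proof of Proposition \ref{prop:pam}}

Let $\bar X$ be uniform on $[-\ell/2,\ell/2]$, let $q$ be the density of $\bar X+Z$, and put $c(x)=-\E\log q(x+Z)$. Then $h(X+Z)\le\E c(X)$ and $h(\bar X+Z)=\E c(\bar X)$. It suffices to prove $\E c(X)\le\E c(\bar X)$.

The conditional variance $v(y)=\Var(\bar X|\bar X+Z=y)$ is even, and we claim that $v'(y)\le0$ for $y\ge0$. This is an instance of the GHS inequality \cite{emn}, and we include a direct argument. Let $p$ be the posterior density, $\mu\ge0$ its mean, $t_0=\ell/2-\mu$, and $\delta(t)=p(\mu+t)-p(\mu-t)$. For $t>t_0$ we have $\delta\le0$. For $0<t<t_0$, $\delta$ has the sign of $y-\mu$, which must be nonnegative because $\int_0^\infty t\delta\,dt=0$. Since $v'$ is the third central moment of $p$,
\[
v'(y)=\int_0^\infty t(t^2-t_0^2)\,\delta(t)\,dt\le0 .
\]

From $(\log q)''=v-1$ we obtain, for $x\ge0$,
\[
c'''(x)=-\int_0^\infty v'(y)\bigl(\varphi(y-x)-\varphi(y+x)\bigr)dy\ge0 .
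\]
As $c$ is even, $c(x)=c(0)+\frac12c''(0)x^2+\frac12\int_0^\infty c'''(\tau)(|x|-\tau)_+^2\,d\tau$. The two inputs have equal variance, so it remains to show that
\begin{equation}\label{eq:order}
\E(|X|-\tau)_+^2\le\E(|\bar X|-\tau)_+^2\qquad\text{for all }\tau\ge0 .
\end{equation}

Rescale so that $X\in\{\pm1,\dots,\pm(M-1)\}$ and $\bar X$ is uniform on $[-a,a]$, with $a=\sqrt{M^2-1}$. We may assume $\tau\le M-1$. Let $r\in[-1,1)$ satisfy $r\equiv-\tau\pmod2$. Summing the squares gives
\[
3M\E(|X|-\tau)_+^2=(M-\tau)^3-(M-\tau)+r-r^3,
\]
while $\E(|\bar X|-\tau)_+^2=(a-\tau)^3/(3a)$. Hence $3M$ times the difference between the right and left sides of \eqref{eq:order} is
\[
\tau\bigl(3M(M-a)-1\bigr)-\tau^3\,\frac{M-a}a-(r-r^3)\;\ge\;\frac\tau2\Bigl(1-\frac{\tau^2}{a^2}\Bigr)-(r-r^3),
\]
where we used $1/(2M)\le M-a\le1/(2a)$. The first term on the right is nonnegative and concave in $\tau$. The quantity $r-r^3$ is below $0.39$, and it is positive only if $1<\tau<M-2$. At $\tau=1$ and $\tau=M-2$ the first term is at least $7/15$. This proves \eqref{eq:order}.

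\subsection{Proof of Proposition \ref{prop:w}}

Take the mixed derivative of $\int\eta(\Phi(y-\alpha)-\Phi(y-\beta))\,dy=2\kappa-w(\beta-\alpha)$ in $\alpha$ and $\beta$. With $\psi(y)=\E e^{y\bar X-\bar X^2/2}$, this gives
\[
w''(\ell)=\int\frac{\varphi(y+\ell/2)\,\varphi(y-\ell/2)}{\Phi(y+\ell/2)-\Phi(y-\ell/2)}\,dy=\frac{e^{-\ell^2/4}}\ell\,\E\frac1{\psi(Z)} .
\]
Jensen's inequality gives both $\E[1/\psi(Z)]\ge1/\E\psi(Z)=1$ and $\psi\ge e^{-\ell^2/24}$. The two bounds follow. Finally, $w$ is strictly convex and tends to $0$ at infinity, so it is positive and decreasing.

\section{Proof of Proposition \ref{prop:long}}\label{app:long}

We treat continuous and discrete inputs together. For a set $S$, let $p_S(y)$ be the integral of $\varphi(y-x)$ over $x\in S$, or the sum in the discrete case. Put $\Hcal(S)=\int\eta(p_S)\,dy$. For disjoint sets define
\begin{align*}
\Omega(S,S')&=\Hcal(S)+\Hcal(S')-\Hcal(S\cup S')\\
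&=\int\Bigl(p_S\log\frac{p_S+p_{S'}}{p_S}+p_{S'}\log\frac{p_S+p_{S'}}{p_{S'}}\Bigr)dy .
\end{align*}
The integrand is nonnegative, concave and homogeneous of degree one in $(p_S,p_{S'})$. Hence $\Omega$ is superadditive and increases with each set. For two points at distance $2x$, it equals $2J(x)$. For disjoint sets $S_0,\dots,S_n$, telescoping gives
\begin{equation}\label{eq:chain}
\sum_{k=0}^n\Hcal(S_k)-\Hcal\Bigl(\bigcup_kS_k\Bigr)=\sum_{k=1}^n\Omega(S_0\cup\dots\cup S_{k-1},S_k).
\end{equation}

Let $S_0,\dots,S_n$ be the runs of a bit $B$, let $S$ be their union, and let $S_\pm$ be the sets on which $B=\pm1$. Then $|S|\,H(B|Y)=\Omega(S_+,S_-)$, where $|S|$ is $A$ in the continuous case and $M$ in the discrete case. Applying \eqref{eq:chain} and monotonicity to $S_+$ and to $S_-$ yields
\begin{equation}\label{eq:runs}
|S|\,H(B|Y)\le\sum_{k=0}^n\Hcal(S_k)-\Hcal(S)-\sum_{k=2}^n\Omega(S_{k-2},S_k).
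\end{equation}

In the continuous case, an interval of length $\ell$ has $\Hcal=2\kappa-w(\ell)$. The runs $S_{k-2}$ and $S_k$ contain, up to a common translation, the intervals $[-L,-L/2]$ and $[L/2,L]$. Pairing $x$ with $-x$ and using superadditivity gives $\Omega(S_{k-2},S_k)\ge2K(L)$. Substitution in \eqref{eq:runs} proves the proposition.

\section{Proof of Proposition \ref{prop:short}}\label{app:short}

Let $B$ be the bit and $\hat b=\E[B|Y]$. The power series of the binary entropy gives
\begin{equation}\label{eq:series}
I(B;Y)\ge\tfrac12\E\hat b^2+\tfrac1{12}\E\hat b^4 .
\end{equation}
Let $\tilde Y=Y\bmod A$ and $\tilde b=\E[B|\tilde Y]$. The variable $\tilde Y$ is uniform and independent of $Z$. Since $A/\lambda$ is even, $B$ is an $A$-periodic square wave in $X$. With $\theta=\pi(Y+A/2)/\lambda$, its Fourier series gives
\[
\tilde b=\frac4\pi\sum_{k\ {\rm odd}}\frac{(-1)^{(k-1)/2}}k\,e^{-k^2u/2}\cos k\theta .
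\]
Thus $\E\hat b^2\ge\E\tilde b^2\ge2\xi$, and $\E\hat b^4\ge4\xi^2$.

The difference $\hat b-\tilde b$ is orthogonal to every function of $\tilde Y$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:proj}
\E\hat b^2\ge2\xi+\frac{\bigl(\E[(B-\tilde b)Y^2]\bigr)^2}V,\qquad V=\E\Var(Y^2|\tilde Y).
\end{equation}
Direct integration gives $\E[BY^2]=\lambda^2/4$ and $\E[Y^2\cos k\theta]=2\bigl(1+1/(k^2u)\bigr)e^{-k^2u/2}$. The resulting series for $\E[\tilde bY^2]$ alternates with decreasing terms, so it is at most its first term. Therefore $\E[(B-\tilde b)Y^2]\ge2\Theta(\lambda)>0$. In view of \eqref{eq:series} and \eqref{eq:proj}, it remains to prove that $V\le10A/(3\sqrt\pi)$.

Put $p(y)=\Phi(y+A/2)-\Phi(y-A/2)$. Given $\tilde Y=y$, the output equals $y+kA$ with probability $p(y+kA)$. Writing the variance in terms of two conditionally independent copies of $Y$,
\[
V=4A\sum_{k\ge1}k^2\int y^2\,p(y+kA/2)\,p(y-kA/2)\,dy .
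\]
Let $t_i(x)=\E(\sqrt2Z-x)_+^i$ and $\Lambda=\frac12t_1+\frac1{12}t_3$. For independent standard normal $Z_1,Z_2$, integrate $y^2$ over $Z_2+\beta<y<Z_1-\alpha$. The midpoint of this interval is independent of its length, so
\[
\int y^2\,\Phi(-y-\alpha)\,\Phi(y-\beta)\,dy=\Lambda(\alpha+\beta)+\tfrac14(\beta-\alpha)^2\,t_1(\alpha+\beta).
\]
Expanding both factors $p$ and summing by parts,
\begin{align*}
\frac V{4A}&=\sum_{k\ge1}k^2\Bigl(\Lambda((k-1)A)-2\Lambda(kA)+\Lambda((k+1)A)-\tfrac12A^2t_1(kA)\Bigr)\\
&=\Lambda(0)+\sum_{k\ge1}\Bigl(2\Lambda(kA)-\tfrac12k^2A^2\,t_1(kA)\Bigr).
\end{align*}
Gaussian integration by parts gives $t_3(x)=4t_1(x)-xt_2(x)$. Hence $\Lambda(0)=5/(6\sqrt\pi)$, and $2\Lambda\le\frac53t_1$ on $[0,\infty)$. Since $A^2\ge10/3$, every term of the last sum is nonpositive, as required.

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We must show that $R\ge T$. For $M=2$ this is an equality, so let $M\ge4$. Subsections A and B cover $d\ge5/4$. Subsection C covers $A\le5/2$. The remaining parameters, $d\le5/4$ and $A\ge5/2$, are treated in Subsection D for $M=4$ and in Subsection E for $M\ge8$.

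We use an elementary interpolation rule. Suppose that $F''\le C$, with $C\ge0$, on an interval of length $h$ with end values $F_0$ and $F_1$. At relative position $x\in[0,1]$, we have $F\ge(1-x)F_0+xF_1-\frac12Ch^2x(1-x)$. Hence $F\ge\min\{F_0,F_1\}-Ch^2/8$. Moreover, $F>0$ throughout the interval if $F_0,F_1>0$ and
\begin{equation}\label{eq:rule}
\sqrt{F_0}+\sqrt{F_1}>h\sqrt{C/2}.
\end{equation}
The quoted integrals were evaluated by series expansion and quadrature, without interval arithmetic, and are rounded. Every application of \eqref{eq:rule} below remains valid if the end values are lowered by $10^{-3}$.

\subsection{Spacing $d\ge2$}

Let $x_k=(k+\frac12)d$ for $k\ge0$. Let $\Omega_d$ be the supremum of $\Omega(S,S')$ over finite sets $S\subset\{-x_k\}$ and $S'\subset\{x_k\}$. Replacing the posterior by a logistic function gives, for every $\beta>0$,
\begin{equation}\label{eq:logistic}
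\Omega_d\le2\sum_{k\ge0}\E\log\bigl(1+e^{-\beta(x_k+Z)}\bigr).
\end{equation}
By \eqref{eq:chain} and \eqref{eq:runs}, a bit with $n$ sign changes satisfies $MH(B|Y)\le n\Omega_d$. The Gray bits have $M-1$ sign changes in total, the count that also governs the high-SNR limit in \cite{abak}.

Take $\beta=d$ in \eqref{eq:logistic}. The term $k=0$ is $J(d/2)$, and the $k$-th term is at most $e^{-kd^2}$. Thus
\[
M(\log M-R)\le2(M-1)\Bigl(J(d/2)+\frac1{e^{d^2}-1}\Bigr).
\]
On the other hand, \eqref{eq:chain} applied to single points gives $M(\log M-T)\ge2(M-1)J(\sqrt{c_1}\,d/2)$. Put $z=d^2/4\ge1$. Since $c_1\le4/5$, \eqref{eq:immse} and \eqref{eq:bpsk} give
\[
J(\sqrt{c_1}\,d/2)-J(d/2)\ge\frac z{10}\,e^{-z}>\frac1{e^{4z}-1}.
\]
Hence $R>T$.

\subsection{Spacing $5/4\le d\le2$}

We first refine the bound for the last bit, whose runs have $1,2,\dots,2,1$ points. Let $\Hcal_i$ be the value of $\Hcal$ on $i$ consecutive points, so that $2\Hcal_1=\Hcal_2+2J(d/2)$. By \eqref{eq:chain},
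\[
\sum_k\Hcal(S_k)-\Hcal(S)=\tfrac M2\Hcal_2-\Hcal(S)+2J(d/2)\le\bigl(\tfrac M2-1\bigr)\Omega_d+2J(d/2).
\]
Each of the $M/2-1$ overlaps in \eqref{eq:runs} is at least $2J(3d/2)$. The other bits have $M/2-1$ sign changes in total. Therefore
\begin{equation}\label{eq:mid}
M(\log M-R)\le(M-2)\bigl(\Omega_d-J(3d/2)\bigr)+2J(d/2).
\end{equation}

Next we evaluate \eqref{eq:logistic}. Let $N$ be an independent logistic variable of scale $1/\beta$. Its variance is $\pi^2/(3\beta^2)$, and $\log(1+e^{-\beta y})=\beta\E(N-y)_+$. Write $W=Z+N$, and let $\langle t\rangle$ be the distance from $t$ to $d\mathbb Z$. Since $\sum_k(|t|-x_k)_+=(t^2-\langle t\rangle^2)/(2d)$,
\[
\Omega_d\le\frac\beta{2d}\Bigl(1+\frac{\pi^2}{3\beta^2}-\E\langle W\rangle^2\Bigr).
\]
We have $\langle t\rangle^2=\frac{d^2}{12}+\frac{d^2}{\pi^2}\sum_{k\ge1}(-1)^kk^{-2}\cos(2\pi kt/d)$. The characteristic function of $W$ is positive, decreasing on $[0,\infty)$, and at most that of $Z$. So, for $d\le2$,
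\[
\E\langle W\rangle^2\ge d^2\Bigl(\frac1{12}-\frac{e^{-2\pi^2/d^2}}{\pi^2}\Bigr)\ge0.0826\,d^2 .
\]
Optimizing over $\beta$ gives $\Omega_d\le\frac\pi{\sqrt3\,d}\sqrt{1-0.0826\,d^2}$.

Combining this with \eqref{eq:mid} and \eqref{eq:T}, we get $R-T\ge(1-\frac2M)\,a(d)+\frac2M\,b(d)$, where
\begin{align*}
a(d)&=a_0(d)+J(3d/2),\qquad a_0(d)=\rho-\log d-\frac\pi{\sqrt3\,d}\sqrt{1-0.0826\,d^2},\\
b(d)&=\rho-\log d-J(d/2)-\frac{2\kappa}{\sqrt3\,d}.
\end{align*}
The function $a_0$ is increasing, because $d\sqrt{1-0.0826\,d^2}\le1.74<\pi/\sqrt3$. Its values at $d=5/4$, $4/3$ and $3/2$ are $-0.0145$, $0.0186$ and $0.0662$. Also $J(2)=0.0604$ and $J(9/4)=0.0332$. Considering $[5/4,4/3]$, $[4/3,3/2]$ and $[3/2,2]$ in turn gives $a\ge0.045$.

From $J(5/8)=0.5289$ and $J(1)=0.3563$ we find $b(5/4)>-0.024$ and $b(2)>-0.009$. Since $4\kappa/\sqrt3>2$ and $J''\ge-1$, we have $b''\le1/4$. Hence $b\ge-0.024-\frac1{32}(3/4)^2>-0.042$. As $2/M\le1/2$, we conclude that $R>T$.

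\subsection{Width $A\le5/2$}

Let $\sigma=A^2/12\le25/48$ and $t=\sigma/(1+\sigma)$. Put $D=\frac12\log(1+\sigma)-G(A)$. This is the divergence of the continuous-input output from the Gaussian law of equal variance, and it is at most the corresponding $\chi^2$-divergence. By Mehler's formula,
\[
D\le\sum_{k\ge1}\frac{\bigl(\E{\rm He}_k(X_0)\bigr)^2}{k!}\,t^k,
\]
where $X_0$ is uniform on $[-\sqrt3,\sqrt3]$ and ${\rm He}_k$ are the probabilists' Hermite polynomials. The means vanish for odd $k$ and equal ${\rm He}_{k+1}(\sqrt3)/((k+1)\sqrt3)$ for even $k$. For $k=2,4,6$ they are $0$, $-6/5$ and $48/7$. The inequality ${\rm He}_k(x)^2\le k!\,e^{x^2/2}$ \cite{indritz} bounds every later coefficient by $e^{3/2}/27<0.166$. As $t\le25/73$,
\[
D\le t^4\Bigl(0.06+0.0654\,t^2+\frac{0.166\,t^4}{1-t^2}\Bigr)\le0.071\,t^4 .
\]

For the first bit, $I_A(A)=G(A)-G(A/2)\ge\frac12\log\frac{1+\sigma}{1+\sigma/4}-D$. The second bit has covariance $3\sigma/4$ with $Y^2$, and $\Var(Y^2)=2+4\sigma+0.8\sigma^2$. By \eqref{eq:series} and the Cauchy--Schwarz inequality,
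\[
I_A(A/2)\ge\frac{9\sigma^2}{32(2+4\sigma+0.8\sigma^2)} .
\]
Also $T\le\frac12\log(1+3\sigma/4)$. Using \eqref{eq:dp} and
\[
\log\frac{(1+\sigma/4)(1+3\sigma/4)}{1+\sigma}\le\frac{3\sigma^2}{16(1+\sigma)},
\]
we obtain
\[
\frac{R-T}{t^4}\ge\frac3{32}\,(1-\sigma-0.8\sigma^2)\cdot\frac{(1+\sigma)^2}{\sigma^2}\cdot\frac{1+\sigma}{2+4\sigma+0.8\sigma^2}-0.071 .
\]
The three variable factors are positive and decreasing. At $\sigma=25/48$ the first term exceeds $0.074$, so $R>T$.

\subsection{The Case $M=4$, $5/8\le d\le5/4$}

Let ${\rm C}_4(d)=I(X;Y)$. Given either bit, the input is binary. By the chain rule (cf.\ \cite[Prop.~1]{mgcw}) and the bound $T\le\frac12\log(1+d^2)$,
\[
R-T\ge\Xi:=2{\rm C}_4(d)-2\log2+\tfrac32J(d/2)+\tfrac12J(3d/2)-\tfrac12\log(1+d^2).
\]
Regard $\Xi$ as a function of $z=d^2$. By \eqref{eq:immse}, ${\rm C}_4$ is concave in $z$. By \eqref{eq:immse} and \eqref{eq:bpsk}, the second derivative of $J(\sqrt z)$ is at most $1/(2(1+z))$. Hence
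\[
\frac{d^2\Xi}{dz^2}\le\frac3{64}+\frac{81}{64(1+9z/4)}+\frac1{2(1+z)^2}.
\]
Table~\ref{tab:four} shows that \eqref{eq:rule} holds, in the variable $z$, between consecutive rows. Thus $\Xi>0$.

\begin{table}[htbp]
\centering
\caption{Values for 4-PAM. The last column bounds $d^2\Xi/dz^2$ up to the next row.}
\label{tab:four}
\begin{tabular}{@{}lccccc@{}}
\toprule
$d$ & ${\rm C}_4(d)$ & $J(d/2)$ & $J(3d/2)$ & $\Xi$ & $C$\\
\midrule
0.625 & 0.1983 & 0.6466 & 0.3847 & 0.0076 & 0.98\\
0.8   & 0.2918 & 0.6190 & 0.2710 & 0.0140 & 0.76\\
1     & 0.3996 & 0.5817 & 0.1664 & 0.0221 & 0.57\\
1.25  & 0.5275 & 0.5289 & 0.0796 & 0.0315 & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{The Case $M\ge8$, $d\le5/4$, $A\ge5/2$}

Write $A=nL$ as follows. If $A\le10$, take $n=2$, so that $L\in[5/4,5]$. Otherwise, take the power of two $n\ge4$ for which $L\in(5/2,5]$. We use the bits of run lengths $A,A/2,\dots,L$ and $L/2$. All of them belong to the label. In the first case this is because $m\ge3$. In the second, $L/2>d$ and $L/(2d)$ is a power of two, so $L/2\ge2d$.

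Apply \eqref{eq:dp}, Proposition~\ref{prop:short} to the run length $L/2$, and Proposition~\ref{prop:long} to the others. The latter bits number $\log_2(2n)$ and have $2n-1$ sign changes in total. For each run length $L'>L$ we discard the nonnegative multiple of $w(L')+2K(L')$. For $L'>2L$ we also discard $2w(L'/2)-w(A)\ge0$. Since $w(A)\le w(2L)$,
\begin{align*}
AR\ge{}&A\log(2n)-2\kappa(2n-1)+(n-1)\bigl(w(L)+2K(L)\bigr)\\
&+2w(L/2)+2w(L)-2w(2L)+Af(L/2)+g(L/2).
\end{align*}
Together with \eqref{eq:T}, this gives
\begin{equation}\label{eq:affine}
A(R-T)\ge U(L)+(n-2)P(L)-\tfrac2{\sqrt3}\Bigl(w(\sqrt3L)-w\bigl(\tfrac{\sqrt3}2nL\bigr)\Bigr),
\end{equation}
where
\begin{align*}
P(L)={}&L\bigl(\rho+\log\tfrac2L+f(L/2)\bigr)-4\kappa+w(L)+2K(L),\\
U(L)={}&2L\bigl(\rho+\log\tfrac2L+f(L/2)\bigr)-6\kappa-\tfrac{4\kappa}{\sqrt3}+g(L/2)+2K(L)\\
&+2w(L/2)+3w(L)+\tfrac2{\sqrt3}w(\sqrt3L)-2w(2L).
\end{align*}
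For $n=2$, the right side of \eqref{eq:affine} equals $U(L)$. For $n\ge4$, the subtracted term is at most $\frac2{\sqrt3}w(5\sqrt3/2)<0.001$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
U>0\ \text{ on }[5/4,5],\qquad P>0.001\ \text{ on }[5/2,5].
\end{equation}

We now bound the second derivatives. Put $\lambda=L/2$ and $u=\pi^2/\lambda^2$, so that $u>1.57$.
\begin{itemize}
\item We have $K''(L)=J'(L)-\frac14J'(L/2)\le\frac18$.
\item For $c>0$, differentiation in $\lambda$ gives $(\lambda e^{-cu})''=(4c^2u^2-2cu)e^{-cu}/\lambda\le\frac4\pi c^2u^{5/2}e^{-cu}$. Hence $(\lambda f)''\le0.58\,u^{5/2}e^{-u}\le0.471$.
\item We have $\Theta'=\lambda/4-\vartheta$, where $\vartheta=\frac8{\pi^2}(u^{3/2}+u^{1/2}+u^{-1/2})e^{-u}$. Since $u>3/2$, $\vartheta$ increases with $\lambda$. Also $4\vartheta/\lambda=\frac{32}{\pi^3}(u^2+u+1)e^{-u}<2$. Thus $|\Theta'|\le\lambda/4$, $\Theta''\le1/4$ and $0<\Theta\le\lambda^2/8$. It follows that $g''(\lambda)\le\lambda^2/5$.
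\end{itemize}
Proposition~\ref{prop:w} and the inequality $2e^{-5L^2/8}-4e^{-L^2}\le0.11$ now give
\begin{align}
U''(L)&\le\frac{3e^{-5L^2/24}+e^{-5L^2/96}-1.89}L+\frac14+0.58\,u^{5/2}e^{-u}+\frac{L^2}{80},\label{eq:U2}\\
P''(L)&\le\frac14+\frac{0.471}2<\frac12 .\notag
\end{align}
The numerator in \eqref{eq:U2} is decreasing in $L$, and $u^{5/2}e^{-u}$ is decreasing in $u$ for $u\ge5/2$. Bounding each term of \eqref{eq:U2} separately gives the last column of Table~\ref{tab:main}.

Between consecutive rows of the table, \eqref{eq:rule} holds for $U$ with the listed $C$, and for $P-0.001$ with $C=1/2$. The closest case for $U$ is the interval $[4.5,5]$, where the two sides of \eqref{eq:rule} are $0.322$ and $0.304$. This proves \eqref{eq:goal}, and with it the theorem.

\begin{table}[htbp]
\centering
\caption{Values of $U$ and $P$, computed before rounding the other columns. Here $F(L)=2Lf(L/2)+g(L/2)$, and $C$ bounds $U''$ up to the next row.}
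\label{tab:main}
\begin{tabular}{@{}lccccccccc@{}}
\toprule
$L$ & $w(L/2)$ & $w(L)$ & $w(\sqrt3L)$ & $w(2L)$ & $K(L)$ & $F(L)$ & $U(L)$ & $P(L)$ & $C$\\
\midrule
1.25  & 0.6158 & 0.2352 & 0.0502 & 0.0269 & 0.2417 & 0.0025 & 0.0040 &        & 1.30\\
1.375 & 0.5600 & 0.1927 & 0.0337 & 0.0165 & 0.2380 & 0.0037 & 0.0066 &        & 1.30\\
1.5   & 0.5093 & 0.1573 & 0.0223 & 0.0100 & 0.2309 & 0.0053 & 0.0097 &        & 0.90\\
1.75  & 0.4209 & 0.1038 & 0.0093 & 0.0034 & 0.2088 & 0.0097 & 0.0166 &        & 0.90\\
2     & 0.3474 & 0.0674 & 0.0037 & 0.0010 & 0.1808 & 0.0167 & 0.0235 &        & 0.55\\
2.5   & 0.2352 & 0.0269 & 0.0005 & 0.0001 & 0.1227 & 0.0431 & 0.0331 & 0.0104 & 0.90\\
3     & 0.1573 & 0.0100 & 0.0000 & 0.0000 & 0.0755 & 0.1032 & 0.0375 & 0.0352 & 0.90\\
3.5   & 0.1038 & 0.0034 & 0.0000 & 0.0000 & 0.0431 & 0.2201 & 0.0411 & 0.0447 & 0.90\\
4     & 0.0674 & 0.0010 & 0.0000 & 0.0000 & 0.0232 & 0.4071 & 0.0434 & 0.0522 & 0.90\\
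4.5   & 0.0430 & 0.0003 & 0.0000 & 0.0000 & 0.0118 & 0.6659 & 0.0380 & 0.0589 & 0.74\\
5     & 0.0269 & 0.0001 & 0.0000 & 0.0000 & 0.0056 & 0.9910 & 0.0162 & 0.0604 & \\
\bottomrule
\end{tabular}
\end{table}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We must show that $R\le c_1s/2$. The bound $R\le I(X;Y)\le\frac12\log(1+s)$ settles the case $M=2$. It also settles the case $s\ge3/4$, where $\log(1+s)\le3s/4$. Assume from now on that $M\ge4$ and $s\le3/4$.

The bits $B_2,\dots,B_m$ are independent and are functions of $|X|$, so their contributions to $R$ sum to at most $I(|X|;Y)$. By the chain rule,
\begin{equation}\label{eq:up}
R\le\log(1+s)-I(X;Y|B_1)-I\bigl(X;Y\,\big|\,|X|\bigr).
\end{equation}

Given $B_1$, the input is a translate of an $(M/2)$-PAM variable $X'$ of variance $s_1=(1-c_1)s\le s/4$. As $X'$ is a sum of independent symmetric binary variables, $\E e^{\alpha X'}\le e^{\alpha^2s_1/2}$ for all real $\alpha$. The Donsker--Varadhan inequality with test function $xy/(1+s_1)$ then gives
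\[
I(X;Y|B_1)\ge\frac{s_1}{2(1+s_1)}\ge\frac{s_1}2-\frac{s^2}{32}.
\]

By \eqref{eq:immse} and \eqref{eq:bpsk}, $I(X;Y\,|\,|X|)\ge\frac12(1-\E e^{-X^2})$. Consider the quadratic that agrees with $e^{-t}$ at $t=0$ and is tangent to it at $t=9s/5$. It lies above $e^{-t}$ for $t\ge0$ and has a positive leading coefficient. Since PAM satisfies $\E X^4\le\frac95s^2$, it follows that $\E e^{-X^2}\le\frac49+\frac59e^{-9s/5}$. Substituting in \eqref{eq:up},
\[
R-\frac{c_1s}2\le\log(1+s)-\frac s2+\frac{s^2}{32}-\frac5{18}\bigl(1-e^{-9s/5}\bigr).
\]

The right side vanishes at $s=0$, and twice its derivative is $\frac{1-s}{1+s}+\frac s8-e^{-9s/5}$. The function $(6+4x+x^2)e^{-x}$ is convex, so it lies above its tangent $6-2x$ at the origin. Taking $x=9s/5$,
\[
e^{-9s/5}-\frac{1-s}{1+s}-\frac s8\ge\frac{s\,(0.45-1.29s+1.935s^2-0.405s^3)}{(1+s)(6+7.2s+3.24s^2)} .
\]
For $s\le3/4$, the cubic factor is at least $0.45-1.29s+1.6s^2$, which is positive. The derivative is therefore nonpositive, and $R\le c_1s/2$.

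\end{document}
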